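\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label={(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nil}{Nil}

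\title{Matrix Algebras and the Sparseness Exponent of MRD Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gruica and Ravagnani proved that $\F_q$-linear $n\times m$ MRD codes of minimum distance $d$ have density $O(q^{-(D-1)})$ as $q\to+\infty$, where $D=(d-1)(n-d+1)$. We determine the true exponent for $m$ large. For every fixed $n$ above an absolute constant and every $3\le d\le n-1$, the density is $q^{-((D-1)/2+o(1))m^2}$, where first $q$ and then $m$ tend to infinity. The result holds in all characteristics, and block triangular codes attain the exponent. For $d=2$ and $d=n$ we find the coefficient of $m^2$ up to an additive absolute constant.
\end{abstract}

\maketitle

\section*{Introduction}

A linear space of $n\times m$ matrices over $\F_q$, $m\ge n$, whose non-zero elements have rank at least $d$ has dimension at most $m(n-d+1)$. The spaces meeting this bound are the \textit{maximum rank distance} (MRD) \textit{codes}. Delsarte showed that they exist for all parameters~\cite{Del}.

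How likely a random space of this dimension is to be MRD has been studied with combinatorial, algebraic and geometric tools~\cite{AG,BR,GL,GR,GRSZ,ADKL}. To our knowledge, the best published upper bound for general parameters and $q\to+\infty$ is that of Gruica and Ravagnani~\cite{GR}. It says that the probability $\delta_q$ is in $O(q^{-(D-1)})$, where $D=(d-1)(n-d+1)$.

In this paper we show that the correct exponent is asymptotically $m^2/2$ times theirs. There is an absolute constant $n_0$ such that, for all fixed $n\ge n_0$ and $3\le d\le n-1$,
\begin{equation}\label{main}
\lim_{m\to+\infty}\,\liminf_{q\to+\infty}\frac{-\log_q\delta_q}{m^2}
=\lim_{m\to+\infty}\,\limsup_{q\to+\infty}\frac{-\log_q\delta_q}{m^2}=\frac{D-1}{2}.
\end{equation}
For $d\in\{2,n\}$ we confine the coefficient to the interval $[D/2-140,\,(D-1)/2]$. See Theorem~\ref{thm:main} for the precise statements.

An MRD code is described by $D$ square matrices, and the lower bound on $\delta_q$ comes from taking these block triangular. The upper bound starts from an idea that Menichetti~\cite{Men} used for semifields: by the Lang--Weil estimate, the Frobenius map moves every irreducible factor of a certain determinant. In the first part of the paper we show that a linear space which is almost filled by matrices with this property has dimension at most about $m^2/2$. The error is linear in the amount by which the space fails to be filled. The proof degenerates the space to a directed graph.

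In the second part we apply this bound to the tangent spaces of a family of codes, which play the role of the containers of~\cite{BMS,ST}. If the family is as large as the triangular one, then its matrices almost stabilize a matrix algebra. Such matrices depend on few parameters. Since all errors are linear, the excess over the triangular count is then at most half of itself, up to lower order terms.

\bigskip
\noindent\textbf{Outline.}
Section~\ref{sec:prob} states the problem and reduces it to a bound on a transcendence degree. Section~\ref{sec:pairs} collects some dimension counts. Section~\ref{sec:lin} proves the bound for linear spaces, and Section~\ref{sec:alg} treats matrix algebras. The main theorem is proved in Section~\ref{sec:mrd}. One technical proof is left to the Appendix.

\section{Problem Formulation}\label{sec:prob}

Throughout the paper $q$ is a prime power, $m\ge n\ge d\ge2$, and
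$$r=d-1,\qquad s=n-d+1,\qquad D=rs.$$

\begin{definition}
An \textbf{MRD code} is an $ms$-dimensional subspace of $\F_q^{n\times m}$ whose non-zero elements have rank at least $d$. The \textbf{density} $\delta_q=\delta_q(n\times m,ms,d)$ is the number of MRD codes divided by the number $\textnormal{bin}_q(mn,ms)\sim q^{Dm^2}$ of all $ms$-dimensional subspaces.
\end{definition}

\begin{problem}\label{pb}
For fixed $n$ and $d$, find the leading term in $m$ of $-\log_q\delta_q$ as $q\to+\infty$.
\end{problem}

Duality preserves the MRD property and exchanges $r$ with $s$; see \cite[Theorem~5.5]{Del}. We therefore assume $r\le s$.

\begin{remark}\label{rem:H}
A subspace of dimension $ms$ consists of the matrices whose rows $u_1,\dots,u_n$ satisfy $\sum H_iu_i^\top=0$, for some tuple $H=(H_1,\dots,H_n)$ of $rm\times m$ matrices. Put $H(x)=\sum x_iH_i$ and
$$F_H(x^1,\dots,x^r)=\det\big[H(x^1)\mid\cdots\mid H(x^r)\big].$$
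The subspace is MRD if and only if $F_H$ is non-zero at every independent $r$-tuple of vectors of $\F_q^n$. The \textbf{array} of $H$ is
$$(A_{ij})=[H_1\mid\cdots\mid H_r]^{-1}[H_{r+1}\mid\cdots\mid H_n],$$
read as an $r\times s$ array of $m\times m$ matrices. An MRD code and its array determine each other.
\end{remark}

\begin{notation}
We let $\K=\overline{\F}_q$. We denote by $\LL\supseteq\K$ an algebraically closed field with an automorphism $\sigma$ whose fixed field $k$ is infinite, and we put $\M=\LL^{m\times m}$. A $\sigma$-stable subspace of $\LL^N$ has a basis over $k$, namely its reduced echelon basis.

Let $\K_0\subseteq\LL$ be algebraically closed and let $a\in\LL^N$. The \textbf{locus} of $a$ over $\K_0$ is the smallest Zariski closed set defined over $\K_0$ that contains $a$. It is irreducible, and its dimension is the transcendence degree $\td(a/\K_0)$. The point $a$ lies in each of its non-empty open subsets defined over $\K_0$, and so is a smooth point. If $\sigma$ fixes $a$ and preserves $\K_0$, then it preserves the locus and its tangent space at $a$. We omit $\K_0$ when $\K_0=\K$.
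\end{notation}

\begin{definition}
A tuple $(A_1,\dots,A_t)$ of matrices in $k^{m\times m}$ is \textbf{twisted} if
$$\det(x_0I+x_1A_1+\cdots+x_tA_t)=\prod_\alpha f_\alpha,$$
where the forms $f_\alpha$ over $\LL$ are monic in $x_0$, are permuted by $\sigma$ without fixed points, and have pairwise coprime restrictions $f_\alpha(x_0,x_1,0,\dots,0)$. The \textbf{color} of an eigenvalue $\lambda$ of $A_1$ is the unique $\alpha$ with $f_\alpha(-\lambda,1,0,\dots,0)=0$. Thus $\lambda$ and $\sigma\lambda$ have different colors.

A tuple $H$ over $k$ is \textbf{generic} if the following hold.
\begin{enumerate}
\item Its locus is stable under the natural action of $\mathcal G=\GL_n\times\GL_{rm}\times\GL_m$.
\item For every reordering of $H_1,\dots,H_n$, the array is defined and its first row is twisted.
\end{enumerate}
A reordering of a generic tuple is generic and has the same locus.
\end{definition}

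\begin{proposition}\label{prop:red}
If the array of every generic tuple, in every characteristic, has transcendence degree at most $N$, then $\delta_q\in O(q^{N-Dm^2})$ as $q\to+\infty$.
\end{proposition}

\begin{proof}
Here ``bounded'' means bounded in terms of $m$ and $n$. We use two standard facts. Components, intersections and projections of varieties of bounded complexity have bounded complexity, uniformly in the field~\cite{DS}. Such a variety $Y$ has $O(q^{\dim Y})$ points over $\F_q$, and it has $(1+o(1))q^{\dim Y}$ points if it is absolutely irreducible and defined over $\F_q$~\cite{LW}.

Let $H$ define an MRD code. Then $F_H$ has $O(q^{nr-2})$ zeros over $\F_q$. For large $q$, no absolutely irreducible factor of $F_H$ is therefore defined over $\F_q$. So, up to scalars, $F_H=\prod f_\alpha$ for pairwise coprime non-constant forms, on which the Frobenius map acts by a permutation $\pi$ without fixed points.

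Fix $\pi$ and the degrees, for which there are boundedly many choices. Consider the variety over $\K$ of all $(H,(f_\alpha))$ with $F_H\ne0$ and $F_H=\prod f_\alpha$, where the $f_\alpha$ are pairwise coprime and taken up to scalars. The connected group $\mathcal G$ acts on it. The points coming from MRD codes are fixed by the map $\tau$ that applies Frobenius and then undoes $\pi$. If a component $Y$ is not $\tau$-stable, we replace it by the components of $Y\cap\tau Y$, which have smaller dimension, and we repeat. This covers the fixed points by boundedly many irreducible varieties $Y$ of bounded complexity, each stable under $\tau$ and $\mathcal G$.

Take such a $Y$, let $\LL$ be the algebraic closure of $\K(Y)$, and let $(H,(f_\alpha))$ be the point of $Y$ given by the coordinate functions. Since $\tau Y=Y$, the Frobenius map of $\K$ extends to an automorphism $\sigma$ of $\LL$ that fixes $H$ and permutes the $f_\alpha$ by $\pi$. Its fixed field is infinite, since $\td(H)>0$.

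We check that $H$ is generic. The form $F_H$ is a semi-invariant of the connected group $\GL_r$. Hence so is each $f_\alpha$, which is thus homogeneous of positive degree in each $x^i$. The common zeros of two of the $f_\alpha$ have codimension at least $2$. So the $f_\alpha$ remain pairwise coprime when $x^2,\dots,x^r$ are general vectors and $x^1$ ranges over a general $2$-space. As $Y$ is $\GL_n$-stable, this holds when these are spanned by any $r+1$ distinct standard basis vectors. For the same reason, $F_H$ is non-zero at any $r$ distinct standard basis vectors. Finally, $\det(x_0I+\sum x_jA_{1j})$ is proportional to $F_H(x_0e_1+\sum x_je_{r+j},e_2,\dots,e_r)$. Thus $H$ is generic.

It follows that $\td(H)\le r^2m^2+N$. Hence $O(q^{r^2m^2+N})$ tuples over $\F_q$ define MRD codes, and each code is defined by $|\GL_{rm}(\F_q)|$ of them.
\end{proof}

\section{Counting Pairs of Matrices}\label{sec:pairs}

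In this section we collect three tools. The first is the infinitesimal form of an argument of Flanders~\cite{Fl}.

\begin{lemma}\label{lem:fl}
Let $(\varphi_z)$ be an algebraic family of linear maps whose rank is constant near a smooth point $z$ of the parameter variety. Then the derivative of $\varphi$ along any tangent vector at $z$ maps the kernel of $\varphi_z$ into its image.
\end{lemma}

\begin{proof}
The kernels form a vector bundle near $z$. Extend a kernel vector to a local section $v$ and differentiate $\varphi\, v=0$.
\end{proof}

\begin{remark}\label{rem:cone}
Let $Y$ be a closed cone of codimension $c$ in a vector space. By Krull's theorem, $Y$ meets every subspace in codimension at most $c$ in that subspace. Moreover, in a closed family of cones the dimension cannot drop under specialization, by semicontinuity of the fiber dimension at the origin.
\end{remark}

In characteristic zero, the next lemma is due to Charbonnel and Moreau~\cite{CM}. We need it in positive characteristic, and prove it in the Appendix.

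\begin{lemma}\label{lem:nil}
The pairs of $\mu\times\mu$ matrices all of whose linear combinations are nilpotent form a variety of dimension at most $3\binom\mu2$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $\mu=\sum a_\alpha$. The pairs $(B,C)$ of $\mu\times\mu$ matrices for which $\det(xI+yB+zC)$ is a product of forms of degrees $a_\alpha$ form a set of dimension at most $2\mu^2-\frac12(\mu^2-\sum a_\alpha^2)$.
\end{lemma}

\begin{proof}
The coefficients of the determinant are homogeneous in $(B,C)$. So the points at infinity of a fiber of the determinant map lie in the projectivization of the variety of Lemma~\ref{lem:nil}. Every fiber thus has dimension at most $3\binom\mu2$. The factors, taken monic in $x$, depend on $\sum a_\alpha(a_\alpha+3)/2$ parameters. Adding the two numbers gives the result.
\end{proof}

\section{Upper Bounds for Linear Spaces}\label{sec:lin}

The goal of this section is the following theorem.

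\begin{theorem}\label{thm:lin}
There is a function $\varepsilon_0(m)\to0$, depending only on $m$, with the following property. Let $\K_0\subseteq\LL$ be algebraically closed and $\sigma$-stable, and let $X\le\M$ be a $\sigma$-stable subspace defined over $\K_0$. Let $(A,B,C)\in X^3$ be twisted, and put $\Delta=3\dim X-\td(A,B,C/\K_0)$.
\begin{enumerate}
\item We have $\dim X\le m^2/2+23\Delta+\varepsilon_0(m)m^2$.
\item Let $(O_a,O_a^*)$ be pairs of $\sigma$-stable spaces of column and row vectors, respectively, with $O_aO_a^*\subseteq X$ and $\nu_a:=\dim O_a+\dim O_a^*-m>0$. Suppose that $O_a^*O_b=0$ or $O_b^*O_a=0$ whenever $a\ne b$. Then $\sum\nu_a^2\le4\Delta+\varepsilon_0(m)m^2$.
\end{enumerate}
\end{theorem}

We keep the hypotheses of the theorem for the whole section. They imply
$$\td(A/\K_0)\ge\dim X-\Delta,\qquad \td\big(B,C/\overline{\K_0(A)}\big)\ge2\dim X-\Delta.$$
We begin by choosing a basis.

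\begin{lemma}\label{lem:basis}
There are a Jordan basis $e_1,\dots,e_m$ for $A$, whose lines are permuted by $\sigma$, and a $\sigma$-stable subspace $\Xi\le\M$, such that:
\begin{enumerate}
\item $[\Xi,A]$ is a subspace of $X$ of codimension at most $\Delta+m$;
\item $[\Xi,X\cap N]\subseteq X+N$ for every subspace $N$ spanned by matrix units $E_{ij}$ of this basis.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $k$ is perfect, so the Jordan decomposition $A=A_s+A_n$ is defined over $k$. Split $k^m$ into indecomposable $k[A]$-modules. In each, choose a simple $k[A_s]$-submodule that generates it. Its eigenvectors, together with their non-zero images under the powers of $A_n$, give a Jordan basis whose lines are permuted by $\sigma$. Let $A_0$ be the matrix of $A$ in this basis. We may still move the basis by any $k$-point of the centralizer of $A$ in $\GL_m$. These points are dense in the centralizer, as $k$ is infinite.

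Let $\K_1$ be the algebraic closure of the field generated by $\K_0$ and the eigenvalues of $A$. Let $Z\subseteq X$ be the locus of $A$ over $\K_1$, and let $T$ be its tangent space at $A$. Then $\dim T\ge\dim X-\Delta-m$. The map $g\mapsto gA_0g^{-1}$ onto the conjugacy class of $A$ is smooth with irreducible fibers. Hence the preimage $\Gamma$ of $Z$ is irreducible, defined over $\K_1$, and dominates $Z$.

On a dense open subset of $\Gamma$ defined over $\K_1$, the space $g^{-1}Xg$ meets each coordinate subspace in constant dimension. This open set meets the fiber over $A$, so we may assume that it contains our basis. The tangent space of $\Gamma$ there is identified with $\Xi=\{\xi\mid[\xi,A]\in T\}$, and it maps onto $T$. This gives~(1). Part~(2) is Lemma~\ref{lem:fl} for the maps $X\to\M/N$ obtained by conjugating and projecting.
\end{proof}

We write $\sigma$ also for the induced permutation of $\{1,\dots,m\}$, and give each index the color of its eigenvalue. We would like to order the indices in a $\sigma$-invariant way. This is impossible, so we rotate the short cycles at random and cut the long ones into segments.

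\begin{notation}
Fix a large even integer $h$. By the pigeonhole principle there is $0\le j<h$ such that, with $N_i=h^{(h+1)j+i}$, at most $m/h$ indices lie in cycles of length in $(N_0,N_{h+1}]$. Call a cycle \textbf{short} if its length is at most $N_0$, and \textbf{long} if its length exceeds $N_{h+1}$.

Cut each long cycle into \textbf{full segments} of $N_h$ consecutive indices and at most one shorter segment. The \textbf{classes} are the segments and the cycles that are not long. Each has at most $N_{h+1}$ elements. Number the classes $1,2,\dots$ so that $A_n$ maps the basis vectors of each class into the span of those of earlier classes. Let $t(i)$ be the class of $i$.

A \textbf{marking} $\omega$ chooses an index $\omega_t$ in each class $t$. In a segment it must choose the first index. Let $\sigma\omega$ be obtained by applying $\sigma$ to the marks of the other classes. If $l\ge0$ is minimal with $i=\sigma^l\omega_{t(i)}$, put
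$$w_i=(10m)^{m+1+t(i)}+(10m)^{t(i)}\,l.$$
Give $E_{ij}$ the weight $w_i-w_j$. The units joining different classes have distinct weights, ordered first according to the pair of classes. The units inside classes occupy one interval of this order.

For a subspace $N\le\M$, let $\ini N$ be the span of the highest weight parts of its elements. It is the limit of the conjugates of $N$ by $\textnormal{diag}(z^{w_i})$ as $z\to\infty$. Under the same conjugations $A$ tends to $A_s$. We define directed graphs
\begin{align*}
G^\omega&=\{(i,j)\mid t(i)\ne t(j),\ E_{ij}\in\ini X\},\\
P^\omega&=\{(i,j)\mid t(i)>t(j),\ E_{ij}\in\ini\Xi\}.
\end{align*}
Whether $(i,j)$ is an edge depends only on the marks of $t(i)$ and $t(j)$, since these determine the set of units of smaller weight than $E_{ij}$.
\end{notation}

Part~(1) of the next lemma is modeled on the Borel-fixedness of generic initial ideals~\cite{BS}. Implied constants are absolute unless a subscript says otherwise.

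\begin{lemma}\label{lem:graph}
The following hold for every marking $\omega$.
\begin{enumerate}
\item Let $i,j,l$ lie in distinct classes. If one of $(i,j)$, $(j,l)$ is in $P^\omega$ and the other is in $G^\omega$, then $(i,l)\in G^\omega$.
\item $|P^\omega|+|\{(i,j)\in G^\omega\mid t(i)<t(j)\}|\ge\dim X-\Delta-O_h(m)$.
\item The graphs $\sigma G^\omega$ and $G^{\sigma\omega}$ differ in $O(m^2/N_h)$ edges, and the same holds for $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\M_{\le w}$ be the span of the units of weight at most $w$.

(1) Let $\xi\in\Xi$ and $B'\in X$ have the two given units as highest parts, and let $w$ be the top weight of $B'$. The highest part of $[\xi,B']$ is $\pm E_{il}$, whose weight exceeds $w$. By Lemma~\ref{lem:basis}, $[\xi,B']\in X+\M_{\le w}$. Hence $E_{il}\in\ini X$.

(2) The positive weight part of $\ini N$ has the dimension of the image of $N$ in $\M/\M_{\le0}$. Since $A\in\M_{\le0}$, the map $\xi\mapsto[\xi,A]$ acts on this quotient. By Lemma~\ref{lem:basis}, the positive part of $\ini\Xi$ therefore has dimension at least that of $\ini X$ minus $\Delta+m$. Only $O_h(m)$ units lie inside classes, and the claim follows.

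(3) As $X$ is $\sigma$-stable, $\sigma G^\omega$ is the graph defined by the weights $w_{\sigma^{-1}i}$. Let $\partial$ be the set of first indices of segments, so that $|\partial|\le2m/N_h$. Outside $\partial$, these weights agree with those of $\sigma\omega$, except for a shift by $(10m)^t$ on each segment $t$. Such shifts do not alter the comparison of a unit joining different classes with any other unit. Let $X'\le X$ consist of the matrices that vanish on the rows and columns in $\partial$. Both weightings then give the same graph for $X'$, and $\dim X/X'\le2m|\partial|$. The argument for $\Xi$ is identical.
\end{proof}

We now assemble these graphs into one weighted graph.

\begin{notation}
Let $\Omega$ be the set of pairs formed by an index $i$ and a possible mark of its class. The mass of such a pair is the probability that a uniformly random marking uses that mark. We write $|U|$ for the mass of $U\subseteq\Omega$, and integrals are taken with respect to mass. Thus $|\Omega|=m$. The permutation $\sigma$ acts on $\Omega$, preserves mass, and changes the color of every point. The graphs $G^\omega$ and $P^\omega$ define graphs $G$ and $P$ on $\Omega$.

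For $x$ in an earlier class than $y$, let $p^+(x,y)$ and $p^-(x,y)$ be the indicators of $(y,x)\in P$ and of $(x,y)\in G$. Extend $p^\pm$ symmetrically, and by zero inside classes. A set used as an argument of $p^\pm$ denotes the average over that set. Averaging Lemma~\ref{lem:graph} over $\omega$ gives
\begin{align}
\iint(p^++p^--1)&\ge2(\dim X-\Delta)-m^2-O_h(m),\label{eq:exc}\\
\iint|p^\pm(\sigma x,\sigma y)-p^\pm(x,y)|&=O(m^2/N_h).\label{eq:inv}
\end{align}
A \textbf{clique} is a set $U\subseteq\Omega$ such that $(x,y)\in G$ for all $x,y\in U$ in different classes. We let $b(U)$ be the mass of the ordered pairs in $U$ having different colors.
\end{notation}

\begin{lemma}\label{lem:clique}
For every family of disjoint cliques $U$ we have $\sum b(U)\le2\Delta+O_h(m)$.
\end{lemma}

\begin{proof}
Let $W$ be the set of triples in $\M^3$ whose determinant is a product of monic forms $f'_\alpha$ with $f'_\alpha(x_0,x_1,0,0)=f_\alpha(x_0,x_1,0,0)$. It is closed, since multiplication of monic forms is a finite map. It is stable under conjugation, and its fiber $W_{A'}$ over a first matrix $A'$ is a cone. The set $W_A\cap X^2$ contains the locus of $(B,C)$ over $\overline{\K_0(A)}$, so it has codimension at most $\Delta$ in $X^2$. Fix a marking $\omega$. By Remark~\ref{rem:cone}, the cone $W_{A_s}$ meets $\Lambda^2$ in codimension at most $\Delta$ for every subspace $\Lambda\le\ini X$.

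Put $U^\omega=\{i\mid(i,\omega_{t(i)})\in U\}$. These sets are disjoint. Let $\Lambda$ be spanned by the $E_{ij}$ with $i$ and $j$ in the same $U^\omega$ and in different classes. Then $\Lambda\le\ini X$ and $\dim\Lambda\ge\sum|U^\omega|^2-O_h(m)$.

For $(B',C')\in W_{A_s}\cap\Lambda^2$, the triple $(A_s,B',C')$ is block diagonal. The determinant of the block $U^\omega$ is a product of divisors of the $f'_\alpha$. Setting $x_2=x_3=0$ shows that the divisor of $f'_\alpha$ has degree equal to the number of indices of color $\alpha$ in $U^\omega$. Now set $x_1=0$ and apply Lemma~\ref{lem:split} to each block. We get
$$2\dim\Lambda-\Delta\le\sum\big(2|U^\omega|^2-\tfrac12b(U^\omega)\big),$$
where $b(U^\omega)$ counts ordered pairs of different colors. Hence $\sum b(U^\omega)\le2\Delta+O_h(m)$. The marks of different classes are independent, so averaging over $\omega$ gives the lemma.
\end{proof}

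Next we show that $p^\pm$ are nearly regular on suitable cells. Let $\Omega'\subseteq\Omega$ be the part lying over the short cycles and the full segments. It has mass at least $m-2m/h$.

\begin{lemma}\label{lem:cells}
There is a partition of $\Omega'$ into cells, each inside one class and each having at most half of its mass in any one color, such that
$$\sum_{c,c'}|c'|\int_{x\in c}|p^\pm(x,c')-p^\pm(c,c')|=O(m^2/\sqrt h).$$
\end{lemma}

\begin{proof}
For $0\le i\le h$, let $\mathcal P_i$ consist of the $\sigma$-orbits over the short cycles and of the pieces obtained by cutting each full segment into runs of length $N_i$. Let $p_i^\pm$ be obtained by averaging $p^\pm$ over products of cells of $\mathcal P_i$. Since $\mathcal P_{i-1}$ refines $\mathcal P_i$, we have $\sum_i\|p^\pm_{i-1}-p^\pm_i\|_2^2\le m^2$. So for some $i\ge1$ both signs satisfy $\|p^\pm_{i-1}-p^\pm_i\|_1=O(m^2/\sqrt h)$. We take the partition $\mathcal P_i$. The condition on colors holds because $\sigma$ changes colors and $N_i$ is even.

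For $c'\in\mathcal P_i$, averages over $c'$ and over $\sigma c'$ differ by at most $1/N_i$. With \eqref{eq:inv} this gives
$$\sum_{c'}|c'|\int_{x\in\Omega'}|p^\pm(\sigma x,c')-p^\pm(x,c')|=O(m^2/N_i).$$
A cell of $\mathcal P_{i-1}$ is a run of at most $N_{i-1}$ points of equal mass. Replacing $x$ by its cell in $\mathcal P_{i-1}$ therefore costs $O(m^2N_{i-1}/N_i)=O(m^2/h)$ in total. Replacing that cell by the cell of $\mathcal P_i$ containing it costs at most $\|p^\pm_{i-1}-p^\pm_i\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
It suffices to prove both bounds with an error $E=O(m^2/\sqrt h)+O_h(m)$, since $h$ can then grow slowly with $m$.

(1) For $\theta\in[0,1]$, join cells $c$ and $c'$ if
$$p^+(c,c')>\theta>1-p^-(c,c').$$
By \eqref{eq:exc}, the mass of the joined ordered pairs is at least $2(\dim X-\Delta)-m^2-E$ on average over $\theta$. For joined cells, call $x\in c$ \emph{exceptional for $c'$} if one of the two inequalities fails with $x$ in place of $c$. By Lemma~\ref{lem:cells}, the exceptional pairs $(x,c')$ have average mass $O(m^2/\sqrt h)$. Unjoin $c$ and $c'$ whenever more than a quarter of one of them is exceptional for the other. For some $\theta$, the remaining pairs still have mass at least $2(\dim X-\Delta)-m^2-E$.

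Fix a cell $c'$ and one side of it, meaning either the earlier or the later classes. Let $x$ and $x'$ be non-exceptional points of cells joined to $c'$ on that side, in different classes. Since $p^+(x,c')+p^-(x',c')>1$, some $y\in c'$ has $p^+(x,y)=p^-(x',y)=1$. By Lemma~\ref{lem:graph}(1), $G$ has an edge between $x$ and $x'$. Exchanging their roles gives the opposite edge. So these points form a clique.

We now choose cliques greedily. Among the remaining cells, pick a cell and a side for which the mass $\beta$ of the remaining neighbors on that side is largest. Let $U$ be the non-exceptional part of these neighbors, delete the neighbors, and repeat until no joined pair is left. A step removes ordered pairs of mass at most $4\beta^2$. We have $|U|\ge3\beta/4$, and each color has mass at most $\beta/2$ in $U$. Hence $b(U)\ge3\beta^2/16$. By Lemma~\ref{lem:clique},
$$2(\dim X-\Delta)-m^2-E\le4\sum\beta^2\le\tfrac{128}{3}\Delta+O_h(m),$$
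which proves (1).

(2) Give $e_i$ the weight $w_i$ and its dual vector the weight $-w_i$. Then $\ini O_a$ and $\ini O_a^*$ are coordinate subspaces, and they share at least $\nu_a$ indices. Whether $i$ is shared depends only on the mark of its class. So the shared indices define a set $U_a\subseteq\Omega$ of mass at least $\nu_a$. It is a clique because $O_aO_a^*\subseteq X$. A row and a column with the same leading index have non-zero product, so the $U_a$ are disjoint.

The proof of Lemma~\ref{lem:graph}(3), applied to vectors, gives $|\sigma U_a\setminus U_a|=O(m/h)$. The points of one color in $U_a$ and their images under $\sigma$ are disjoint subsets of $U_a\cup\sigma U_a$. So each color has mass at most $|U_a|/2+O(m/h)$ in $U_a$. Therefore $\sum b(U_a)\ge\frac12\sum|U_a|^2-O(m^2/h)$, and Lemma~\ref{lem:clique} concludes the proof.
\end{proof}

\section{Matrix Algebras and Approximate Stabilizers}\label{sec:alg}

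In this section we show how to find an algebra in a space that is almost closed under products. We then bound the number of matrices that almost stabilize it. All algebras contain $I$. The first lemma uses Kemperman's transform~\cite{Kem}; see \cite{BL} for such methods in associative algebras.

\begin{lemma}\label{lem:kem}
Let $P,Q,X\le\M$ be $\sigma$-stable subspaces with $I\in P\cap Q$ and $PQ\subseteq X$. Then $X$ contains a $\sigma$-stable algebra of dimension at least $\dim P+\dim Q-\dim X$.
\end{lemma}

\begin{proof}
We work over $k$. Among all pairs $(P,Q)$ satisfying the hypotheses, maximize first $\dim P+\dim Q$ and then $\dim P$. For an invertible $x\in R:=P\cap Q$, the pairs
$$(P+Px,\ Q\cap x^{-1}Q)\qquad\text{and}\qquad(P\cap Px^{-1},\ Q+xQ)$$
also satisfy the hypotheses. Their four dimensions add up to $2(\dim P+\dim Q)$. By maximality, $Px=P$ and $xQ=Q$. As $k$ is infinite and $I\in R$, the space $R$ is spanned by invertible elements. Hence $RR\subseteq P\cap Q=R$. The bound follows from $P+Q\subseteq X$.
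\end{proof}

\begin{definition}
Let $R\le\M$ be an algebra. The \textbf{type} of an idempotent $e\in R$ of rank one is $(\dim Re,\dim eR)$, and its \textbf{surplus} is $\dim Re+\dim eR-m$. Let $\nu_2(R)$ be the sum of the squared surpluses over the types of positive surplus that occur in $R$. For a subspace $N\le\M$ we define the closed set
$$\St_\rho(N)=\{\Phi\in\M\mid\dim(N+\Phi N)\le\dim N+\rho\}.$$
When $\rho$ is understood, $N\approx N'$ means that $\dim(N+N')-\dim(N\cap N')=O(\rho)$.
\end{definition}

\begin{lemma}\label{lem:surplus}
Under the hypotheses of Theorem~\ref{thm:lin}, every $\sigma$-stable algebra $R\le X$ has $\nu_2(R)\le4\Delta+\varepsilon_0(m)m^2$.
\end{lemma}

\begin{proof}
Write an idempotent of rank one as $e=vv^*$, and put $O=Rv$ and $O^*=v^*R$. Then $e$ has type $(\dim O,\dim O^*)$, and $OO^*\subseteq R$. Let $e_1,e_2$ be two such idempotents. If $O_2^*O_1\ne0$, that is, if $e_2Re_1\ne0$, then $O_2\subseteq O_1$ and $O_1^*\subseteq O_2^*$. So for different types one of $O_2^*O_1$ and $O_1^*O_2$ is zero. For equal types of positive surplus, both are non-zero by dimension, and so the pairs $(O,O^*)$ coincide. In particular such a pair is $\sigma$-stable. Now apply Theorem~\ref{thm:lin}(2).
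\end{proof}

\begin{proposition}\label{prop:alg}
Let $\rho\ge m$, and let $R\le\M$ be an algebra with $\dim R\ge m^2/2-\rho$ and $\nu_2(R)\le\rho$.
\begin{enumerate}
\item If $\Phi,\Phi'\in\St_\rho(R)$, then $\td(\Phi,\Phi')\le\frac32m^2+O(\rho)$.
\item If $Y\subseteq\M$ is a closed cone, stable under conjugation, with $\dim(Y\cap R)\ge\dim R-\rho$, then $\dim Y\ge m^2-O(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bb$ be the space of upper triangular matrices.

\underline{Step 1: degenerating $R$}. As in \cite{DKK}, we use Borel's fixed point theorem. It gives a limit $R_0$ of conjugates of $R$ that is normalized by the invertible upper triangular matrices. This is an algebra, spanned by off-diagonal units and diagonal matrices. If $E_{ji}\in R_0$ with $j>i$, then a general triangular conjugate of $E_{ji}$ shows that $E_{ab}\in R_0$ for all $a\le j$ and $b\ge i$ with $a\ne b$. So the units of $R_0$ below the diagonal are those of some disjoint full diagonal blocks contained in $R_0$. For such a block $[i,j]$, the idempotent $E_{ii}$ has type $(j,m-i+1)$. Its surplus is the size of the block.

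These types also occur in $R$. Indeed, $R_0$ is the reduction of a subalgebra $\mathcal R$ of $\LL[[z]]^{m\times m}$ which is a direct summand and which becomes conjugate to $R$ over an extension of $\LL((z))$. The idempotent $E_{ii}$ lifts to an idempotent $e\in\mathcal R$. The image of $e$ and the modules $\mathcal Re$ and $e\mathcal R$ are direct summands of free modules, so their ranks are those of their reductions. By the Nullstellensatz, the same type occurs over $\LL$.

Thus $R_0$ has at most $\nu_2(R)$ units below the diagonal. Since $\dim R_0\ge m^2/2-\rho$, we get $R_0\approx\bb$.

\underline{Step 2: enlarging $R$}. Let $S$ be a Wedderburn complement of the radical of $R$. Split a composition series of the $R$-module $\LL^m$ into simple $S$-modules $V_1,V_2,\dots$ of dimensions $\mu_1,\mu_2,\dots$. After a conjugation, $S$ consists of the block diagonal matrices with equal blocks on isomorphic $V_i$, and the radical is strictly block upper triangular.

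Call $i$ \emph{single} if no other $V_j$ is isomorphic to $V_i$. For single $i<j$, the algebra $R$ either contains the whole block $(i,j)$ or vanishes on it, as this block is a simple $S$-bimodule cut out by idempotents of $S$. In the second case write $i\sim j$ and $j\sim i$. Let $N$ be the sum of $S$ and of all blocks above the diagonal except those with $i\sim j$. Then $N\supseteq R$, and $N$ is defined over the prime field. We claim that $\gamma:=\dim N/R=O(\rho)$.

From now on indices are single. Put $s_i=\sum_{j\sim i}\mu_j$ and $y_i=\mu_i-s_i$. A repeated module contributes at most $0$ to $2\dim S$ minus the sum of the squared block sizes. Hence
\begin{equation}\label{eq:N}
2\dim N-m^2\le\sum\mu_iy_i\le\sum_{y_i>0}y_i^2.
\end{equation}
To see the second inequality, suppose that $j$ has a neighbor $i$ with $y_i>0$. Summing $y_i\le\mu_i-\mu_j$ over all such neighbors gives a total of at most $s_j-\mu_j=-y_j$. Therefore $\sum_{y_i>0}s_iy_i\le-\sum_{y_j<0}\mu_jy_j$, which is the inequality.

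An idempotent of rank one in the $i$-th block of $S$ has surplus $\nu_i=y_i-t_i$ in $R$, where $\mu_it_i$ is the number of dimensions of $N$ that $R$ misses in the $i$-th block row and block column. These dimensions lie in blocks joining $i$ to repeated modules, so $\sum\mu_it_i\le\gamma$. Different $i$ with $\nu_i>0$ have different types, by triangularity and the proof of Lemma~\ref{lem:surplus}. If $y_i>0$, then $y_i\le\max(\nu_i,0)+\min(t_i,\mu_i)$, and so $y_i^2\le3\max(\nu_i,0)^2+\frac32\mu_it_i$. Now \eqref{eq:N} gives $2\gamma-2\rho\le3\rho+\frac32\gamma$, that is, $\gamma\le10\rho$.

\underline{Step 3: the stabilizer of $N$}. We show that $\dim\St_{11\rho}(N)\le m^2/2+O(\rho)$. Let $Q$ be the tangent space of a component at a general point $\Psi$. Put $N'=\{B\in N\mid\Psi B\in N\}$ and $N''=N+\Psi N$. Lemma~\ref{lem:fl}, for the maps $N\to\M/N$ given by left multiplication, shows that $QN'\subseteq N''$. Moreover $N'\approx R\approx N''$.

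The limits of conjugates of $(R,Q,N',N'')$ with first entry $R_0$ form a non-empty projective variety, on which the diagonal torus acts. Let $(R_0,Q_0,N_0',N_0'')$ be a fixed point. Then $Q_0N_0'\subseteq N_0''$ and $N_0'\approx\bb\approx N_0''$. Let $a_j$ count the $l>j$ with $E_{jl}\notin N_0'$, and let $b_i$ count the $l<i$ with $E_{il}\in N_0''$. Both sequences have sum $O(\rho)$.

If $E_{ij}\in Q_0$ and $j<l<i$, then $E_{jl}\notin N_0'$ or $E_{il}\in N_0''$. So $i-j-1\le2\max(a_j,b_i)$ for every $E_{ij}\in Q_0$ with $i>j$. At most $2\sum a_j+2\sum b_i+2m=O(\rho)$ pairs $i>j$ satisfy this inequality. Thus $\dim Q\le\dim\bb+O(\rho)$.

\underline{Step 4: proof of (1)}. The triples $(g,\Psi,\Psi')\in\GL_m\times\M^2$ with $g\Psi g^{-1},g\Psi'g^{-1}\in\St_{11\rho}(N)$ form a variety over $\K$ of dimension at most $2m^2+O(\rho)$. Its fiber over $(\Phi,\Phi')$ contains every $g$ with $gRg^{-1}\subseteq N$, and hence a coset of the unit group of $R$. So $\td(\Phi,\Phi')+\dim R\le2m^2+O(\rho)$.

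\underline{Step 5: proof of (2)}. By Remark~\ref{rem:cone} and Step~1, $Y$ meets $\bb$ in codimension $c=O(\rho)$. So the pairs formed by an element of $Y$ and a complete flag that it preserves have a component of dimension at least $m^2-c$. The fiber square of this component over $Y$ has dimension at least $2(m^2-c)-\dim Y$. It lies in Steinberg's variety of triples formed by a matrix and two flags that it preserves. The latter has dimension $m^2$, because pairs of flags form finitely many orbits, and the matrices preserving a pair form a space of the same dimension as its stabilizer. Hence $\dim Y\ge m^2-2c$.
\end{proof}

\section{The Density Function of MRD Codes}\label{sec:mrd}

In this section we return to Problem~\ref{pb}. We first recall what was known. Byrne and Ravagnani~\cite{BR} and Antrobus and Gluesing-Luerssen~\cite{AG} bounded $\limsup_q\delta_q$ away from $1$. Gluesing-Luerssen~\cite{GL} found $\delta_q\sim q^{-3}/3$ for $m=n=d=3$. Gruica, Ravagnani, Sheekey and Zullo~\cite{GRSZ} treated the case $m=n=d$ by means of semifields. Asgarli, Duan, Kaplan and Lai~\cite{ADKL} approach densities of rank-metric codes through linear sections without rational points, also using the Lang--Weil estimate. The bound that we improve is the following.

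\begin{theorem}[\text{see \cite[Theorem 5.9]{GR}}]\label{thm:GR}
We have $\delta_q\in O(q^{-(D-1)})$ as $q\to+\infty$.
\end{theorem}

Our main result reads as follows. Its first two parts imply \eqref{main}.

\begin{theorem}\label{thm:main}
There are an absolute constant $n_0$ and a function $\varepsilon(m)\to0$, depending only on $m$, such that the following hold as $q\to+\infty$.
\begin{enumerate}
\item For all parameters, $\delta_q\in\Omega\big(q^{-(D-1)m^2/2-(D+1)nm}\big)$.
\item If $n\ge n_0$ and $3\le d\le n-1$, then $\delta_q\in O\big(q^{-(D-1)(1/2-\varepsilon(m))m^2}\big)$.
\item If $d\in\{2,n\}$, then $\delta_q\in O\big(q^{-D(1/2-\varepsilon(m))m^2+140m^2}\big)$.
\end{enumerate}
\end{theorem}

We need one more lemma, which produces the linear spaces.

\begin{lemma}\label{lem:tan}
Let $C_1,\dots,C_s$ be the columns of the array of a generic tuple, restricted to a fixed set of rows. Put $\K_l=\overline{\K(C_1,\dots,C_l)}$. Let $T_l$ be the tangent space at $C_l$ of the locus of $C_l$ over $\K_{l-1}$. Then $T_l$ is $\sigma$-stable, is defined over $\K_l$, and has dimension $u_l:=\td(C_l/\K_{l-1})$. For $l'>l$ we have $C_{l'}\in T_l$ and $T_{l'}\subseteq T_l$.
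\end{lemma}

\begin{proof}
Only the last sentence needs proof. By $\GL_n$-stability, $(C_1,\dots,C_{l-1},C_l+zC_{l'})$ lies in the locus of $(C_1,\dots,C_l)$ for every scalar $z$. So the line $C_l+zC_{l'}$ lies in the fiber of this locus over $(C_1,\dots,C_{l-1})$. The only component of the fiber through $C_l$ is the locus of $C_l$ over $\K_{l-1}$. It therefore contains the line, and $C_{l'}\in T_l$. As $T_l$ is defined over $\K_l$, it contains the whole locus of $C_{l'}$ over $\K_{l'-1}$, and hence contains $T_{l'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Write $m=\sum m_a$ with $n\le m_a<2n$. For each $a$, choose the array of an $n\times m_a$ MRD code of distance $d$. Adding a scalar matrix to the entry $(1,1)$ amounts to a change of basis of $\F_q^n$. So for large $q$ we may assume that these entries have disjoint spectra. Let $A_{11}$ be their direct sum. Let the other $A_{ij}$ be arbitrary block upper triangular matrices with the chosen diagonal blocks. Up to sign, $F_H$ is the product of the forms of the blocks, so the code is MRD.

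This gives $q^{(D-1)(m^2-\sum m_a^2)/2}$ arrays with first entry $A_{11}$, and as many for each conjugate of $A_{11}$. The centralizer of $A_{11}$ is block diagonal, so there are $\Omega(q^{m^2-\sum m_a^2})$ conjugates. Since $\sum m_a^2\le2nm$, we obtain $\Omega(q^{(D+1)(m^2/2-nm)})$ codes.

\smallskip
For the other two parts we use Proposition~\ref{prop:red}. Let $A=(A_{ij})$ be the array of a generic tuple.

\smallskip
(3) Here $r=1$. Apply Theorem~\ref{thm:lin} to $X=T_l$ and the next three entries, over $\K_l$. For $1\le l\le s-3$ we get
$$u_l\le m^2/2+23(3u_l-u_{l+1}-u_{l+2}-u_{l+3})+\varepsilon_0(m)m^2.$$
The brackets add up to at most $6m^2$, and each remaining $u_l$ is at most $m^2$. Therefore $\td(A)\le s(1/2+\varepsilon_0(m))m^2+140m^2$.

\smallskip
(2) Here $2\le r\le s$, and $s\ge n_0/2$ is large. Put
$$\eta=\max\{\td(A_{11},A_{12}),\ \td(A_{11},A_{21})\}-\td(A_{11})-m^2/2.$$
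Reveal the entries column by column. Every entry after the first shares a row or a column with an earlier one. By symmetry, it adds at most $m^2/2+\eta$ to the transcendence degree. So
\begin{equation}\label{eq:eta}
\td(A)\le m^2+(D-1)(m^2/2+\eta).
\end{equation}
We may assume $\td(A)\ge(D+1)m^2/2$, and so $\eta\ge0$. It suffices to show that $\eta\le\varepsilon(m)m^2$. Put
$$\rho=\eta/\sqrt s+\varepsilon_0(m)m^2+m.$$
We will prove that $\eta=O(\rho)$ with an absolute implied constant.

\underline{Step 1: choosing a column}. Use the notation of Lemma~\ref{lem:tan} for the first two rows. The sequence $u_l$ is non-increasing, and $u_2\le m^2+2\eta$. Over the earlier full columns, the transcendence degree of $i$ entries of column $l$ is a concave function of $i$, by symmetry of the rows. So the full column $l$ adds at most $ru_l/2$. With $J=\lfloor\sqrt s\rfloor$ we obtain
$$(D+1)m^2/2\le m^2+(rJ-1)(m^2/2+\eta)+(s-J)\,r\,u_J/2.$$
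Hence $u_J\ge m^2-2J\eta/(s-J)$, and $u_2-u_J=O(\eta)$. By the pigeonhole principle, some $j$ with $2\le j\le J-5$ satisfies
\begin{equation}\label{eq:j}
u_j\ge m^2-O(\rho),\qquad u_j-u_{j+5}=O(\rho).
\end{equation}

\underline{Step 2: finding an algebra}. Let $\pi_1,\pi_2:\M^2\to\M$ be the two components of left multiplication by $[C_{j+1}\mid C_{j+2}]^{-1}$. Put $\Phi_{il}=\pi_i(C_{j+2+l})$ for $i\le2$ and $l\le3$. These matrices form the upper left corner of the array of a reordering of $H$. So they have the same locus as the corresponding $A_{il}$, and their two rows are twisted. Define the $\sigma$-stable spaces
$$L=\{B\in\M\mid C_{j+1}B\in T_j\},\qquad X=\pi_2(T_j),\qquad X'=\pi_2(T_{j+1}).$$
The kernel of $\pi_2$ on $T_j$ is $C_{j+1}L$, so $\dim L+\dim X=u_j$. By Lemma~\ref{lem:tan} and \eqref{eq:j}, we have $I\in L$, and $X'$ is a subspace of $X$ of codimension $O(\rho)$ containing $I$ and all $\Phi_{2l}$.

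The space $X$ is defined over $\K_{j+2}$, and
$$\td(\Phi_{21},\Phi_{22},\Phi_{23}/\K_{j+2})\ge u_{j+3}+u_{j+4}+u_{j+5}-3\dim L\ge3\dim X-O(\rho).$$
Theorem~\ref{thm:lin} thus applies with $\Delta=O(\rho)$. It gives $\dim X\le m^2/2+O(\rho)$, and then \eqref{eq:j} gives $\dim L\ge m^2/2-O(\rho)$.

Now let $C$ range over the locus of $C_{j+1}$ over $\K_j$, and consider the maps $\M\to\M^2/T_j$, $B\mapsto CB$. Their rank is maximal at $C_{j+1}$. By Lemma~\ref{lem:fl}, $T_{j+1}L\subseteq T_j+C_{j+1}\M$. Applying $\pi_2$ we find
\begin{equation}\label{eq:prod}
X'L\subseteq X.
\end{equation}
In particular $L\subseteq X$, and so $L\approx X$. By Lemma~\ref{lem:kem} there is a $\sigma$-stable algebra $R\subseteq X$ with $R\approx X$. It has dimension $m^2/2+O(\rho)$, and $\nu_2(R)=O(\rho)$ by Lemma~\ref{lem:surplus}.

By \eqref{eq:prod}, each $\Phi_{2l}$ lies in $\St_{O(\rho)}(R)$. Repeat the argument with $C_{j+1}$ and $C_{j+2}$ exchanged, which does not change $T_j$. It shows that $\pi_1(T_j)$ has dimension $m^2/2+O(\rho)$, and that each $\Phi_{1l}$ lies in $\St_{O(\rho)}(\pi_1(T_j))$. Since $L\subseteq\pi_1(T_j)$, we have $\pi_1(T_j)\approx R$. Hence all $\Phi_{il}$ lie in $\St_{O(\rho)}(R)$.

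\underline{Step 3: conclusion}. We apply Proposition~\ref{prop:alg} with a constant multiple of $\rho$. By its first part, any two of the $\Phi_{il}$ have transcendence degree at most $\frac32m^2+O(\rho)$. The same therefore holds for $(A_{11},A_{12})$ and $(A_{11},A_{21})$.

The locus $Y$ of $A_{11}$ is a closed cone, stable under conjugation. It contains the locus of $\Phi_{21}$ over $\K_{j+2}$, so it meets $X$ in codimension $O(\rho)$. By Remark~\ref{rem:cone}, it also meets $R$ in codimension $O(\rho)$. The second part of the proposition gives $\td(A_{11})\ge m^2-O(\rho)$.

Together, these bounds give $\eta\le c\rho$ for an absolute constant $c$. If $n_0$ is so large that $\sqrt s\ge2c$, we conclude that $\eta\le2c(\varepsilon_0(m)+1/m)m^2$. The theorem follows from \eqref{eq:eta}.
\end{proof}

\begin{remark}
We have not computed $n_0$, and we have not tried to optimize $\varepsilon(m)$. We do not determine the exact coefficient of $m^2$ for $n<n_0$ or for $d\in\{2,n\}$. In the latter case the array has only one row, so the product relation \eqref{eq:prod} is not available.

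A weaker explicit bound holds for all $n\ge3$. The forms $f_\alpha$ of a twisted pair have degree at most $m/2$, so $\td(A_{11},A_{12})\le7m^2/4$ by Lemma~\ref{lem:split}. By concavity along each row, $\td(A)\le7Dm^2/8$. Hence $\delta_q\in O(q^{-Dm^2/8})$, which is stronger than Theorem~\ref{thm:GR} for all these parameters.
\end{remark}

\appendix
\section{Nilpotent Pencils}

The following argument counts extensions of vector bundles, in the spirit of the counts of nilpotent Higgs bundles in~\cite{MS}.

\begin{proof}[Proof of Lemma~\ref{lem:nil}]
For a vector bundle $E$ of rank $\mu$ on the projective line over $\F_q$, let $\Nil(E)$ be the set of nilpotent maps $\varphi:E\to E(1)$. We show by induction on $\mu$ that
\begin{equation}\label{eq:nil}
|\Nil(E)|/|\Aut E|=O(q^{\mu(\mu-3)/2}),
\end{equation}
with a constant depending only on the splitting type of $E$. For the trivial bundle, this says that our variety has $O(q^{3\binom\mu2})$ points over every finite field. The lemma then follows from the Lang--Weil estimate. For $\mu=1$ the left side of \eqref{eq:nil} is $1/(q-1)$.

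Let $\mu\ge2$ and $\varphi\in\Nil(E)$. Split $\ker\varphi$ into line bundles, and let $\mL$ be a summand of the largest degree $\ell$. Put $Q=E/\mL$, and let $\psi\in\Nil(Q)$ be the induced map. The image of $\varphi$ is a subsheaf of $E(1)$, so its degree is bounded above and $\ell$ is bounded below. Hence only boundedly many splitting types occur for $(\mL,Q)$.

We claim that $\psi$ kills no non-zero map $\mL(3)\to Q$. Otherwise it kills a line subbundle $\mL'$ of degree at least $\ell+3$. On the preimage $E'\subseteq E$ of $\mL'$, the map $\varphi$ factors through a map $\mL'\to\mL(1)$, which is zero. So $E'\subseteq\ker\varphi$ has rank $2$ and degree greater than $2\ell$, against the choice of $\ell$.

Fix $\mL$ and $Q$, and put $\mathcal H=Q^\vee\otimes\mL$. We count the pairs formed by an exact sequence $0\to\mL\to E\to Q\to0$ and a map $\varphi$ that kills $\mL$ and induces a nilpotent $\psi$ as in the claim. There are at most $|\Nil(Q)|$ choices for $\psi$.

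The map $\psi$ lifts to a map $Q\to E(1)$ only if the class of the sequence lies in the kernel of $\psi^*:\Ext^1(Q,\mL)\to\Ext^1(Q,\mL(1))$. By the claim, the Serre dual of $\psi^*$ is injective. So the kernel has $q^{h^1(\mathcal H)-h^1(\mathcal H(1))}$ elements. The sequences with a given class form at most one orbit of $\Aut E$, with stabilizer $\Hom(Q,\mL)$. Their number is thus at most $|\Aut E|\,q^{-h^0(\mathcal H)}$. Finally, $\psi$ has $q^{h^0(\mathcal H(1))}$ lifts. By Riemann--Roch, the number of pairs is at most
$$|\Nil(Q)|\,|\Aut E|\,q^{\chi(\mathcal H(1))-\chi(\mathcal H)}=|\Nil(Q)|\,|\Aut E|\,q^{\mu-1}.$$
Each $\varphi$ occurs in at least $(q-1)|\Aut Q|$ pairs for some $(\mL,Q)$. The exponent in \eqref{eq:nil} therefore grows by at most $\mu-2$ from rank $\mu-1$ to rank $\mu$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} J. Antrobus and H. Gluesing-Luerssen, \emph{Maximal Ferrers diagram codes: constructions and genericity considerations}, IEEE Trans. Inform. Theory \textbf{65} (2019).

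\bibitem{ADKL} S. Asgarli, L. Duan, N. Kaplan, and K.-W. Lai, \emph{A geometric approach to the density of rank-metric codes}, arXiv:2609.21189 (2026).

\bibitem{BMS} J. Balogh, R. Morris, and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{BS} D. Bayer and M. Stillman, \emph{A theorem on refining division orders by the reverse lexicographic order}, Duke Math. J. \textbf{55} (1987).

\bibitem{BL} V. Beck and C. Lecouvey, \emph{Additive combinatorics methods in associative algebras}, Confluentes Math. \textbf{9} (2017).

\bibitem{BR} E. Byrne and A. Ravagnani, \emph{Partition-balanced families of codes and asymptotic enumeration in coding theory}, J. Combin. Theory Ser. A \textbf{171} (2020).

\bibitem{CM} J.-Y. Charbonnel and A. Moreau, \emph{Nilpotent bicone and characteristic submodule of a reductive Lie algebra}, Transform. Groups \textbf{14} (2009).

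\bibitem{Del} P. Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A \textbf{25} (1978).

\bibitem{DKK} J. Draisma, H. Kraft, and J. Kuttler, \emph{Nilpotent subspaces of maximal dimension in semi-simple Lie algebras}, Compos. Math. \textbf{142} (2006).

\bibitem{DS} L. van den Dries and K. Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. \textbf{76} (1984).

\bibitem{Fl} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962).

\bibitem{GL} H. Gluesing-Luerssen, \emph{On the sparseness of certain MRD codes}, arXiv:1906.11691 (2019).

\bibitem{GR} A. Gruica and A. Ravagnani, \emph{Common complements of linear subspaces and the sparseness of MRD codes}, SIAM J. Appl. Algebra Geom. \textbf{6} (2022).

\bibitem{GRSZ} A. Gruica, A. Ravagnani, J. Sheekey, and F. Zullo, \emph{Rank-metric codes, semifields, and the average critical problem}, arXiv:2201.07193 (2022).

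\bibitem{Kem} J. H. B. Kemperman, \emph{On complexes in a semigroup}, Indag. Math. \textbf{18} (1956).

\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954).

\bibitem{Men} G. Menichetti, \emph{$n$-dimensional algebras over a field with a cyclic extension of degree $n$}, Geom. Dedicata \textbf{63} (1996).

\bibitem{MS} S. Mozgovoy and O. Schiffmann, \emph{Counting Higgs bundles and type A quiver bundles}, Compos. Math. \textbf{156} (2020).

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. \textbf{201} (2015).

\end{thebibliography}

\end{document}
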